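\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title{A short proof of the Waring--Goldbach theorem\\ with almost equal summands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Salmensuu showed that a lower bound of the expected order for primes in short intervals and progressions is enough to write every large admissible $n$ as $p_1^k+\dots+p_s^k$ with $|p_i-x|\le x^\theta$. Here $x=(n/s)^{1/k}$, $\theta>1/2$, and $s$ must exceed an explicit threshold. We give a short proof of this theorem, with the smaller threshold later obtained by Wang. The main new point is a proof of the underlying transference lemma in which the pigeonhole principle and Pollard's theorem take the place of arithmetic regularity.
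\end{abstract}

\section{Introduction}

Fix an integer $k\ge2$. For a prime $p$, let $p^{\tau_p}$ be the exact power of $p$ dividing $k$. Put $\gamma_p=\tau_p+1$, except that $\gamma_2=\tau_2+2$ when $k$ is even, and write $R_k=\prod_{(p-1)\mid k}p^{\gamma_p}$. Hua \cite{hua38} proved that for $s>2^k$ the equation
\begin{equation}\label{eq:WG}
n=p_1^k+\dots+p_s^k
\end{equation}
is soluble in primes for all large $n\equiv s\pmod{R_k}$.

The summands are called almost equal if $|p_i-x|\le x^\theta$ for all $i$, where $x=(n/s)^{1/k}$ and $\theta<1$. Write $\theta_{k,s}$ for the infimum of those $\theta$ for which all large $n\equiv s\pmod{R_k}$ have such a representation. After work of Wei and Wooley \cite{ww} and Huang \cite{huang}, the circle method gave $\theta_{k,s}\le31/40$ for $s>k^2+k$ (Kumchev and Liu \cite{kl}) and $\theta_{k,s}\le2/3$ for $s>k^2+k+2$ (Matom\"aki and Shao \cite{ms}).

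Salmensuu \cite{sal} reached much shorter intervals by extending the transference method of Matom\"aki, Maynard and Shao \cite{mms}. The main theorem of \cite{sal} is Theorem \ref{main} below, with \eqref{eq:s} replaced by the more restrictive condition
\[
s>\max\Big(\frac{2}{\alpha^-(2\theta-1)},\ \frac{k+2}{\alpha^-\theta},\ k^2+k\Big).
\]
Wang \cite{wang} relaxed this to \eqref{eq:s}, using Selberg's sieve and a type I estimate from \cite{ms}. That proof quotes from \cite{sal} the transference lemma, the restriction estimate and the main major arc computations. Our purpose is to prove the theorem from the beginning by a shorter route.

\begin{Theorem}\label{main}
Let $k\ge2$ and $s$ be integers, let $\theta\in(1/2,1)$, and let $\epsilon,\alpha^->0$. Assume that, for all sufficiently large $X$,
\begin{equation}\label{eq:primes}
\#\{p\in I:\ p\equiv c\ (\mathrm{mod}\ d)\}\ge\frac{\alpha^-|I|}{\phi(d)\log X}
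\end{equation}
whenever $I\subset[X,X+X^{\theta+\epsilon}]$ is an interval of length $|I|\ge X^{\theta-\epsilon}$, $d\le\log X$ and $(c,d)=1$. If
\begin{equation}\label{eq:s}
s>\max\Big(\frac{2}{\alpha^-\theta},\ k^2+k\Big),
\end{equation}
then every sufficiently large $n\equiv s\pmod{R_k}$ has a representation \eqref{eq:WG} in primes satisfying $|p_i-(n/s)^{1/k}|\le(n/s)^{\theta/k}$ for $1\le i\le s$.
\end{Theorem}

As recorded in \cite{sal}, one may take $\alpha^-=99/100$ for $\theta>0.55$ and $\alpha^-=9/100$ for $\theta>0.525$, by \cite[Theorems 10.3 and 10.8]{harman}. This recovers the known bounds
\[
\theta_{k,s}\le0.55\quad\text{for }s>k^2+k,\qquad \theta_{k,s}\le0.525\quad\text{for }s>\max(k^2+k,42).
\]

The proof of Theorem \ref{main} quotes no lemma of \cite{mms}, \cite{sal} or \cite{wang}. Its one deep input is Vinogradov's mean value theorem, on which the earlier proofs also rely. Beyond elementary number theory, the other inputs are the addition theorems of Pollard and Chowla, Weyl's inequality, Hua's lemma and the standard bound for Gauss sums. Each is stated where it is used.

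\section{Outline}

As in \cite{sal}, the theorem is deduced from a transference lemma with three hypotheses. The following is a version of \cite[Lemma 1]{sal} centred at the origin, with the same density threshold $1/s$. Throughout, $\chi$ denotes the indicator function of $\Z\cap[-N,N]$.

\begin{Lemma}\label{lem:transference}
Let $s\ge2$, $\delta>1/s$, $0<u<s$ and $K\ge1$. There is $\eta\in(0,1)$ with the following property. Let $N$ be a sufficiently large integer, and suppose that $f_1,\dots,f_s:\Z\to\R_{\ge0}$ are supported on $[-2N,2N]$ and satisfy:
\begin{enumerate}
\item \textbf{(Mean condition)} $f_i$ has average at least $\delta$ on every arithmetic progression in $[-N/2,N/2]$ with at least $\eta N$ terms;
\item \textbf{(Pseudorandomness condition)} $f_i\le\nu_i$ for a finitely supported $\nu_i$ with $\|\wh{\nu_i}-\wh\chi\|_\infty\le\eta N$;
\item \textbf{(Restriction estimate)} $\int_\T|\wh{f_i}|^u\le KN^{u-1}$.
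\end{enumerate}
Then $f_1*\dots*f_s(m)\gg_{s,\delta}N^{s-1}$ for every integer $m$ with $|m|\le N/8$.
\end{Lemma}

Here is the idea. Modulo a prime $P$, Pollard's theorem shows that $s$ sets of density above $1/s$ represent every residue many times. The obstacle to using this in $\Z$ is wraparound: a modulus large enough to prevent it dilutes the densities by a factor of order $s$. We allow wraparound and choose the modulus so that it does no harm. Given a prime $P$, the pigeonhole principle provides a bounded $q$ for which $qP$ is an almost period of $f_1*\dots*f_s$. We apply Pollard's theorem on progressions of length $P$ and difference $q$. This produces many representations of one of the numbers $m+jqP$, $0\le j<s$, and almost periodicity takes us back to $m$.

Lemma \ref{lem:transference} is proved in Section \ref{sec:transference}. In Section \ref{sec:proof} we attach functions $f_i$ to the $k$th powers of primes and deduce Theorem \ref{main}. The three conditions are verified in Sections \ref{sec:mean}, \ref{sec:pseudo} and \ref{sec:restriction}.

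\begin{Remark}
The argument differs from \cite{sal,wang} mainly in two places. First, the choice of $qP$ replaces the whole of the argument adapted from \cite{egm}: the arithmetic regularity lemma, equidistribution on tori, and the Kneser-type inequality on tori. We have not seen this device elsewhere. Second, we confine each prime to a single class modulo $W$ and write Selberg's weights in an orthogonal basis. The major arcs then need only partial summation and the Chinese remainder theorem. A single lemma (Lemma \ref{lem:major}) does the work of \cite[Section 7.2]{sal}, and no auxiliary sieve estimates or twisted complete sums occur.
\end{Remark}

\begin{Remark}
The remaining ideas are borrowed. Smoothing by a Bohr set is due to Green \cite{green}, and Li and Pan \cite{lp} combined it with Pollard's theorem in a problem without wraparound. Our form of the $W$-trick appears in \cite{clp}. The expansion of Selberg's weights in Ramanujan sums is classical; see \cite{hb,gt06} for related uses. The minor arc argument is a condensed form of \cite[Proposition 2.1]{ms} and its application in \cite{ms,wang}. Section \ref{sec:restriction} has the same plan as \cite[Section 8]{sal}, but gives short direct proofs of the steps for which that paper refers to Daemen \cite{daemen} and Bourgain \cite{bourgain}.
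\end{Remark}

\section{Notation}

We write $\T=\R/\Z$ and $e(\alpha)=e^{2\pi i\alpha}$, and $\|\alpha\|$ is the distance from $\alpha$ to $\Z$. For finitely supported functions on $\Z$,
\[
\wh f(\alpha)=\sum_yf(y)e(y\alpha),\qquad f*g(y)=\sum_tf(t)g(y-t).
\]
Convolution on $\Z/P\Z$ is defined by the same formula. The letter $p$ denotes a prime, and $\omega(q)$ is the number of distinct prime factors of $q$. From Section \ref{sec:proof} on, $x$ is large and $o(1)$ refers to $x\to\infty$. Implied constants may then depend on the fixed parameters $k,s,\theta,\sigma$, but not on $W$ or $b$.

\section{Transference principle}\label{sec:transference}

\subsection{A sumset estimate}

Pollard's theorem \cite{pollard} states that if $P$ is prime, $A,A'\subset\Z/P\Z$ and $\ell$ is an integer with $1\le\ell\le\min(|A|,|A'|)$, then
\begin{equation}\label{eq:pollard}
\sum_y\min\big(\ell,\,1_A*1_{A'}(y)\big)\ge\ell\min\big(P,\,|A|+|A'|-\ell\big).
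\end{equation}
We need the following consequence, a case of a lemma in \cite[Section 3]{lp}.

\begin{Lemma}\label{lem:pollard}
Let $s\ge2$ and $0<\kappa\le1/s$, and let $P$ be a sufficiently large prime. If $A_1,\dots,A_s\subset\Z/P\Z$ each have at least $(1/s+\kappa)P$ elements, then $1_{A_1}*\dots*1_{A_s}(0)\gg_{s,\kappa}P^{s-1}$.
\end{Lemma}

\begin{proof}
For $1\le j\le s-1$ we find a set $C_j$ of size at least $jP/s$ on which $1_{A_1}*\dots*1_{A_j}\gg P^{j-1}$. Take $C_1=A_1$. Given $C_j$ with $j\le s-2$, put $\ell=\lfloor\kappa P/2\rfloor$ and let $C_{j+1}$ be the set where $1_{C_j}*1_{A_{j+1}}\ge\kappa\ell/2$. Dividing \eqref{eq:pollard} by $\ell$ gives
\[
|C_{j+1}|+\kappa P/2\ge(j+1)P/s+\kappa P/2,
\]
as required. Finally, at least $\kappa P$ elements of $C_{s-1}$ lie in $-A_s$.
\end{proof}

\subsection{Transference lemma}

\begin{proof}[Proof of Lemma \ref{lem:transference}]
Decreasing $\delta$, we may write $\delta=1/s+2\kappa$ with $0<\kappa\le1/s$. Let $\tau\in(0,1/8]$ be a constant to be chosen at the end. Implied constants may depend on $s,\delta,u,K$, but not on $\tau$ or $\eta$. Condition 2 gives $\|\wh{f_i}\|_\infty\le\wh{\nu_i}(0)\le4N$.

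\medskip\noindent\emph{Step 1: the almost periods.}
Let $E=\{\alpha\in\T:|\wh{f_1}(\alpha)|\ge\tau N\}$, and let $\Gamma$ be a maximal $1/N$-separated subset of $E$. The derivative of $\wh{f_1}$ is $O(N^2)$, so $|\wh{f_1}|\ge\tau N/2$ on disjoint arcs of length $\gg\tau/N$ around the points of $\Gamma$. By condition 3, $|\Gamma|\ll\tau^{-u-1}$. Hence $\T^\Gamma$ can be covered by $T$ cubes of side $\tau$, where the integer $T$ depends only on $\tau,u,K$. We set $\eta=\kappa\tau/T$ and
\[
B=\{t\in\Z:\ 0\le t\le\tau N,\ \|t\gamma\|\le\tau\text{ for all }\gamma\in\Gamma\}.
\]
Every point of $E$ is within $1/N$ of $\Gamma$, so
\begin{equation}\label{eq:bohr}
\|t\alpha\|\le2\tau\qquad(t\in B,\ \alpha\in E).
\end{equation}
We apply the pigeonhole principle twice to the points $(t\gamma)_{\gamma\in\Gamma}$. Letting $t$ run over the integers of $[0,\tau N]$ and taking differences within a cube shows that $|B|\ge\tau N/T$. Next choose a prime $P\in[\tau N/(2T),\tau N/T]$, and let $t$ run over $0,P,\dots,TP$. Two of these points share a cube, so
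\[
qP\in B\quad\text{for some integer }1\le q\le T.
\]

\medskip\noindent\emph{Step 2: smoothing.}
Put $\mu_B=1_B/|B|$ and $g_i=f_i*\mu_B*\mu_B$. For $0\le j<s$, Fourier inversion gives
\[
\big|f_1*\dots*f_s(m)-g_1*\dots*g_s(m+jqP)\big|
\le\int_\T|\wh{f_1}\cdots\wh{f_s}|\,\big|1-\wh{\mu_B}(\alpha)^{2s}e(-jqP\alpha)\big|\,d\alpha.
\]
The last factor is at most $2$, and on $E$ it is $O(\tau)$ by \eqref{eq:bohr}. By condition 3 we have $\int_\T|\wh{f_i}|^s\ll N^{s-1}$ and $\int_{\T\setminus E}|\wh{f_1}|^s\ll\tau^{s-u}N^{s-1}$. H\"older's inequality therefore yields
\begin{equation}\label{eq:compare}
f_1*\dots*f_s(m)=g_1*\dots*g_s(m+jqP)+O(\tau^{1-u/s}N^{s-1})\qquad(0\le j<s).
\end{equation}
Moreover, condition 2 and Parseval's identity give
\[
0\le g_i\le\chi*\mu_B*\mu_B+\eta N\int_\T|\wh{\mu_B}|^2\le1+\frac{\eta N}{|B|}\le1+\kappa.
\]

\medskip\noindent\emph{Step 3: counting modulo $P$.}
Let $a$ be an integer with $|a|\le N/4$. The progression $\{a+qt:0\le t<P\}$ has at least $\eta N$ terms, and its translates by $-B-B$ lie in $[-N/2,N/2]$. By condition 1, $g_i$ has average at least $\delta$ on it. If $A$ is the set of $t\in\{0,\dots,P-1\}$ with $g_i(a+qt)\ge\kappa$, then $\delta P\le|A|+\kappa P$, that is, $|A|\ge(1/s+\kappa)P$. So Lemma \ref{lem:pollard} shows that
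\[
\sum_{\substack{0\le t_1,\dots,t_s<P\\ P\mid t_1+\dots+t_s}}\ \prod_{i=1}^sg_i(a_i+qt_i)\gg_{s,\delta}P^{s-1}
\qquad\text{whenever }|a_1|,\dots,|a_s|\le N/4.
\]
Sum this over all such $(a_i)$ with $a_1+\dots+a_s=m$. There are $\gg_sN^{s-1}$ of them, since $a_1,\dots,a_{s-1}$ may be any integers of size at most $N/(8s)$. There are exactly $P^{s-1}$ tuples $(t_i)$, so for one of them the sum over $(a_i)$ is $\gg_{s,\delta}N^{s-1}$. For this tuple $t_1+\dots+t_s=jP$ with $0\le j<s$, and thus
\[
g_1*\dots*g_s(m+jqP)\gg_{s,\delta}N^{s-1}.
\]
The constant is independent of $\tau$. The lemma now follows from \eqref{eq:compare} on taking $\tau$ small.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Definitions}

By \eqref{eq:s} we can fix $\sigma$ with $1/(\alpha^-s)<\sigma<\theta/2$. With $x=(n/s)^{1/k}$, put
\[
w=\lfloor\log\log\log x\rfloor,\qquad W=k\cdot w!,\qquad H=\frac{x^\theta}{2W},\qquad N=\lfloor x^{k-1}H\rfloor,\qquad z=x^\sigma.
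\]
Then $W=(\log x)^{o(1)}$, and the primes dividing $W$ are exactly those up to $w$. Let $b\in[x,x+kW)$ be an integer coprime to $W$, and define
\[
\Phi(h)=\Phi_b(h)=\frac{(b+Wh)^k-b^k}{kW}=\sum_{j=1}^kc_jb^{k-j}h^j,\qquad c_j=\binom kj\frac{W^{j-1}}{k}.
\]
The $c_j$ are positive integers of size $x^{o(1)}$, coprime to $b$. We have $c_1=1$, and $w!\mid c_j$ for $j\ge2$. For real $t\in[-H,H]$,
\begin{equation}\label{eq:derivative}
|b+Wt-x|\le x^\theta,\qquad \Phi'(t)=(b+Wt)^{k-1}=x^{k-1}\big(1+O(x^{\theta-1})\big).
\end{equation}
In particular $\Phi$ is increasing on $[-H,H]$, and $\Phi(\pm H)=\pm N\big(1+O(x^{\theta-1})\big)$.

Next we define the sieve weight. Let $\mathcal R$ be the set of squarefree $r\le z$ coprime to $W$, and put
\[
\psi_p(y)=\frac{1-p1_{p\mid y}}{p-1},\qquad \psi_r=\prod_{p\mid r}\psi_p,\qquad
G=\sum_{r\in\mathcal R}\frac1{\phi(r)},\qquad \rho=\frac1G\Big(\sum_{r\in\mathcal R}\psi_r\Big)^2.
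\]
If $y>z$ is prime, then $\psi_r(y)=1/\phi(r)$ for all $r\in\mathcal R$, so $\rho(y)=G$. We have $G\ll\log x$, and expanding $W/\phi(W)$ and $1/\phi(r)$ into geometric series gives
\begin{equation}\label{eq:G}
\frac{W}{\phi(W)}\,G\ge\sum_{1\le y\le z}\frac1y\ge\sigma\log x.
\end{equation}
Since $\psi_r(y)=\phi(r)^{-1}\sum_{d\mid r}\mu(d)d\,1_{d\mid y}$, the coefficient of $1_{d\mid y}$ in $\sum_r\psi_r(y)$ has size at most $Gd/\phi(d)$. Squaring and using the divisor bound, we get
\begin{equation}\label{eq:typeI}
\rho(y)=\sum_{\substack{d\le z^2\\(d,W)=1}}\lambda_d1_{d\mid y},\qquad|\lambda_d|\le x^{o(1)}.
\end{equation}

Finally, define $f_b,\nu_b:\Z\to\R_{\ge0}$ by
\[
f_b(\Phi(h))=x^{k-1}G\,1_{b+Wh\text{ is prime}},\qquad \nu_b(\Phi(h))=x^{k-1}\rho(b+Wh)\qquad(h\in\Z,\ |h|\le H),
\]
and let both vanish elsewhere. They are supported on $[-2N,2N]$, and $f_b\le\nu_b$.

\subsection{Key lemmas}

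The following statements hold uniformly in $b$. Only the first uses \eqref{eq:primes}.

\begin{Lemma}[Mean condition]\label{lem:mean}
Fix $\eta>0$. The average of $f_b$ on any arithmetic progression in $[-N/2,N/2]$ with at least $\eta N$ terms is at least $\alpha^-\sigma-o(1)$.
\end{Lemma}

\begin{Lemma}[Pseudorandomness condition]\label{lem:pseudo}
We have $\|\wh{\nu_b}-\wh\chi\|_\infty=o(N)$.
\end{Lemma}

\begin{Lemma}[Restriction estimate]\label{lem:restriction}
For $u=k^2+k+7/8$ we have $\int_\T|\wh{f_b}|^u\ll N^{u-1}$.
\end{Lemma}

\subsection{Conclusion}

The classes $b$ are supplied by Hua's local solubility result \cite[Chapter 8]{hua65}, whose proof we recall.

\begin{Lemma}\label{lem:local}
If $s\ge3k$ and $n\equiv s\pmod{R_k}$, then $n$ is a sum of $s$ $k$th powers of units modulo any positive integer.
\end{Lemma}

\begin{proof}
A unit that is a $k$th power modulo $p^{\gamma_p}$ is a $k$th power modulo every power of $p$. By this and the Chinese remainder theorem, it suffices to treat the modulus $q=p^{\gamma_p}$. If $(p-1)\mid k$, take every summand to be $1$.

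Otherwise $p$ is odd, and the $k$th powers of units modulo $q$ form a group $A$ of order $(p-1)/(k,p-1)\ge2$, with $k|A|\ge\phi(q)$. Since $p\nmid|A|$, every nonzero element of $A-1$ is a unit. Chowla's theorem \cite[Lemma 2.14]{vaughan} states that $|C+C'|\ge\min(q,|C|+|C'|-1)$ for nonempty $C,C'\subset\Z/q\Z$, provided that $0\in C'$ and the other elements of $C'$ are units. Hence the $s$-fold sumset of $A$ has at least $\min(q,s(|A|-1)+1)$ elements. This is enough, because $s(|A|-1)\ge\frac32k|A|\ge\frac32\phi(q)\ge q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} assuming Lemmas \ref{lem:mean}--\ref{lem:restriction}]
As $s>k^2+k\ge3k$, Lemma \ref{lem:local} gives integers $b_1,\dots,b_s\in[x,x+kW)$, coprime to $W$, such that
\[
m=\frac{n-b_1^k-\dots-b_s^k}{kW}
\]
is an integer. Since $n=sx^k$, we have $m\ll x^{k-1}=o(N)$. Fix $\delta\in(1/s,\alpha^-\sigma)$, take $u<s$ and $K$ from Lemma \ref{lem:restriction}, and then take $\eta$ from Lemma \ref{lem:transference}. For large $n$ the functions $f_{b_i}$ satisfy all three conditions, so $f_{b_1}*\dots*f_{b_s}(m)>0$. Thus $m=\sum_i\Phi_{b_i}(h_i)$, where $|h_i|\le H$ and each $p_i=b_i+Wh_i$ is prime. Multiplying by $kW$ gives \eqref{eq:WG}, and $|p_i-x|\le x^\theta$ by \eqref{eq:derivative}.
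\end{proof}

From now on we write $f=f_b$ and $\nu=\nu_b$.

\section{Mean condition}\label{sec:mean}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Let $J$ be the progression and $q$ its common difference. Then $q\le2/\eta$, so $q\mid w!$ for large $x$. Hence $\Phi(h)\equiv b^{k-1}h\pmod q$ and $\phi(qW)=q\phi(W)$. By \eqref{eq:derivative}, the numbers $b+Wh$ with $|h|\le H$ and $\Phi(h)\in J$ are therefore precisely the members of one reduced class modulo $qW$ in an interval $I\subset[x-x^\theta,x+x^\theta]$ of length
\[
|I|=(1+o(1))\,qW|J|\,x^{1-k}\gg_\eta x^\theta.
\]
So \eqref{eq:primes} applies with $X=x-x^\theta$ and $d=qW$. Together with \eqref{eq:G} it gives
\[
\sum_{y\in J}f(y)\ge x^{k-1}G\,\frac{\alpha^-|I|}{q\phi(W)\log x}\ge(\alpha^-\sigma-o(1))|J|.\qedhere
\]
\end{proof}

\section{Pseudorandomness condition}\label{sec:pseudo}

We have to estimate
\begin{equation}\label{eq:nuhat}
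\wh\nu(\alpha)=x^{k-1}\sum_{|h|\le H}\rho(b+Wh)\,e(\alpha\Phi(h)).
\end{equation}
Put $Q=x^{\min(\theta-2\sigma,\,1-\theta)/8}$, so that
\begin{equation}\label{eq:Q}
z^2Q^8\le x^\theta,\qquad Q^8\le x^{1-\theta}\le N.
\end{equation}
The major arcs $\mathfrak M\subset\T$ consist of the points $a/q+\beta$ with $1\le q\le Q$, $(a,q)=1$ and $|\beta|\le Q/N$. The minor arcs are $\mathfrak m=\T\setminus\mathfrak M$.

\subsection{Minor arcs}

\begin{Lemma}\label{lem:minor}
If $L\le Q$ is a sufficiently small fixed positive power of $x$, then $|\wh\nu(\alpha)|\le N/L$ for all $\alpha\in\mathfrak m$.
\end{Lemma}

In this subsection $Y\lesssim Z$ means that $Y\le L^CZ$ for large $x$, where $C$ depends only on $k$ and on exponents introduced earlier in the argument. In particular $x^{o(1)}\lesssim1$. Only finitely many exponents occur, and none depends on $L$. We may therefore choose $L$ so that every $L^C$ is below any prescribed fixed positive power of $x$.

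We use two standard estimates, for $1\le j\le k$.
\begin{itemize}
\item \emph{Weyl's inequality} in inverse form (see \cite[Proposition 4.3]{gt12} or \cite[Lemma 3.1]{ms}). Let $g$ be a real polynomial of degree at most $j$, and let $\gamma$ be its coefficient of degree $j$. If $\Lambda>2$ and $|\sum_{y=1}^Ue(g(y))|\ge U/\Lambda$, then $\|r\gamma\|\le\Lambda^{O_j(1)}U^{-j}$ for some positive integer $r\le\Lambda^{O_j(1)}$.
\item \emph{Hua's lemma} \cite[Lemma 2.5]{vaughan}. For $t=2^{j-1}$ and any $\varepsilon>0$, the equation $d_1^j+\dots+d_t^j=d_{t+1}^j+\dots+d_{2t}^j$ has $O_{j,\varepsilon}(U^{2t-j+\varepsilon})$ solutions in positive integers $d_i\le U$.
\end{itemize}
The next lemma and its proof are modelled on \cite[Lemma 4.5]{gt12}.

\begin{Lemma}\label{lem:recurrence}
Let $1\le j\le k$, $1\le M\le z^2$ and $\gamma\in\R$. If $\|d^j\gamma\|\lesssim(M/H)^j$ for $\gtrsim M$ integers $d\in[M,2M)$, then $\|\ell\gamma\|\lesssim H^{-j}$ for some positive integer $\ell\lesssim1$.
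\end{Lemma}

\begin{proof}
By Hua's lemma and the Cauchy--Schwarz inequality, the sums of $2^{j-1}$ of these powers $d^j$ take $\gtrsim M^j$ distinct values $y$. Each satisfies $y\ll M^j$ and $\|y\gamma\|\lesssim(M/H)^j$.

Let $C$ be a large constant. Dirichlet's theorem gives a reduced fraction $a/\ell$ with $\ell\le H^j/L^C$ and $|\ell\gamma-a|\le L^C/H^j\le1/\ell$. As $y$ runs through $\ell$ consecutive integers, the points $y\gamma$ lie within $1/\ell$ of $\ell$ distinct equally spaced points of $\T$. So an arc of length $\xi$ contains $O(\ell\xi+1)$ of them. It follows that $M^j\lesssim(M^j/\ell+1)(\ell(M/H)^j+1)$, that is,
\[
1\lesssim\Big(\frac MH\Big)^j+\frac{\ell}{H^j}+\frac1\ell+\frac1{M^j},
\]
with an implied exponent independent of $C$. We have $M/H\le x^{2\sigma-\theta+o(1)}$ and $\ell/H^j\le L^{-C}$, so the first two terms are negligible when $C$ is large and $L$ is a small enough power of $x$. Hence $\ell\lesssim1$ or $M\lesssim1$. In the first case we are done. In the second, any one of the given $d^j$ serves in place of $\ell$.
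\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:minor}]
Suppose that $|\wh\nu(\alpha)|>N/L$, and write $\alpha\Phi(h)=\alpha_1h+\dots+\alpha_kh^k$. We claim that there is a positive integer $q\lesssim1$ such that
\begin{equation}\label{eq:coeffs}
\|q\alpha_i\|\lesssim H^{-i}
\end{equation}
for $1\le i\le k$. Assume that some $q\lesssim1$ satisfies \eqref{eq:coeffs} for all $i>j$; initially $j=k$ and $q=1$. On each class modulo $q$ in $[-H,H]$, the function $e(\sum_{i>j}\alpha_ih^i)$ has total variation $\lesssim1$. Remove it from \eqref{eq:nuhat} by partial summation, and insert \eqref{eq:typeI}. This gives a progression $J\subset[-H,H]$ of difference $q$ with
\[
\sum_{\substack{d\le z^2\\(d,W)=1}}|T_d|\gtrsim H,\qquad\text{where}\quad T_d=\sum_{\substack{h\in J\\ d\mid b+Wh}}e(\alpha_1h+\dots+\alpha_jh^j).
\]
The sum $T_d$ has $O(H/d)$ terms. Hence there is $1\le M\le z^2$ such that $|T_d|\gtrsim H/M$ for $\gtrsim M$ values $d\in[M,2M)$.

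For such $d$, split the range of $T_d$ into at most $q$ progressions of difference $qd$. One of them contributes $\gtrsim H/M$, and along it the phase has coefficient $(qd)^j\alpha_j$ in degree $j$. Weyl's inequality gives $r\lesssim1$ with $\|rq^jd^j\alpha_j\|\lesssim(M/H)^j$. The same $r$ occurs for $\gtrsim M$ values of $d$, so Lemma \ref{lem:recurrence} provides $\ell\lesssim1$ with $\|\ell rq^j\alpha_j\|\lesssim H^{-j}$. Replacing $q$ by $\ell rq^j$, we obtain \eqref{eq:coeffs} for all $i\ge j$. The claim follows by induction.

Now recall that $\alpha_i=c_ib^{k-i}\alpha$. After multiplying $q$ by $c_1\cdots c_k$, we have $\|qb^{k-i}\alpha\|\lesssim H^{-i}$ for all $i$. If $i\ge2$, then $b\|qb^{k-i}\alpha\|\lesssim x/H^2$, so $b\|qb^{k-i}\alpha\|<1/2$ because $\theta>1/2$. Thus $\|qb^{k-i+1}\alpha\|=b\|qb^{k-i}\alpha\|$ for $2\le i\le k$, and
\[
\|q\alpha\|=b^{1-k}\|qb^{k-1}\alpha\|\lesssim1/N.
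\]
As $q\lesssim1$, this puts $\alpha$ in $\mathfrak M$ when $L$ is a small enough power of $x$.
\end{proof}

\subsection{Major arcs}

We use the Gauss sum bound \cite[Theorem 4.2]{vaughan}:
\begin{equation}\label{eq:gauss}
\frac1q\sum_{y=1}^qe(ay^k/q)\ll_kq^{-1/k}\qquad\text{if }(a,q)=1.
\end{equation}

\begin{Lemma}\label{lem:major}
If $1\le q\le Q$, $(a,q)=1$ and $|\beta|\le Q/N$, then
\[
\wh\nu(a/q+\beta)=S(a,q)\wh\chi(\beta)+O(N/Q).
\]
Here $S(a,1)=1$, $S(a,q)=0$ for $1<q\le w$, and $S(a,q)\ll q^{-2/(2k+1)}$ in all cases.
\end{Lemma}

\begin{proof}
Let $S=S(a,q)$ be the mean value of the periodic function $F(h)=\rho(b+Wh)e(a\Phi(h)/q)$. Then $GS$ is the sum, over $r,r'\in\mathcal R$, of the mean values of $(\psi_r\psi_{r'})(b+Wh)\,e(a\Phi(h)/q)$. By the Chinese remainder theorem, each of these is a product over the primes $p\mid qrr'$. If $p^j\,\|\,rr'$ and $p^v\,\|\,q$, the factor at $p$ is the mean value of
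\[
\psi_p(b+Wh)^j\,e(a_p\Phi(h)/p^v)
\]
for some $a_p$ coprime to $p$. There are three cases.
\begin{itemize}
\item $v=0$. Then $p\nmid W$, and the factor is $0$ if $j=1$ and $1/(p-1)$ if $j=2$.
\item $v\ge1$ and $p\le w$. Then $j=0$. Since $p\mid c_i$ for $i\ge2$, we have $\Phi(h+p^{v-1})\equiv\Phi(h)+b^{k-1}p^{v-1}\pmod{p^v}$. The factor is thus unchanged on multiplication by $e(a_pb^{k-1}/p)\ne1$, so it is $0$.
\item $v\ge1$ and $p>w$. Substitute $y=b+Wh$. Up to a constant of modulus $1$, the factor is the mean of $\psi_p(y)^je(a'y^k/p^v)$, where $p\nmid a'$. Now $\psi_p^j$ is a linear combination of $1$ and $1_{p\mid y}$ with bounded coefficients. By \eqref{eq:gauss}, the mean of $e(a'y^k/p^v)$ is $O(p^{-v/k})$. The mean of $1_{p\mid y}e(a'y^k/p^v)$ is $1/p$ if $v\le k$, and is $O(p^{-1-(v-k)/k})$ if $v>k$. So the factor has size at most $Cp^{-v/k}$, with $C=C(k)$.
\end{itemize}
The first case gives $S(a,1)=G^{-1}\sum_{r\in\mathcal R}1/\phi(r)=1$, and the second gives $S=0$ for $1<q\le w$. In general a pair contributes only if $r=r_0r_1$ and $r'=r_0r_2$, where $(r_0,q)=1$ and $r_1,r_2$ are squarefree divisors of $q$. Therefore
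\[
|S|\le\frac1G\sum_{r_0\in\mathcal R}\frac{(4C)^{\omega(q)}q^{-1/k}}{\phi(r_0)}=(4C)^{\omega(q)}q^{-1/k}\ll q^{-2/(2k+1)}.
\]

It remains to prove the asymptotic formula. For $(d,W)=1$, the function $1_{d\mid b+Wh}\,e(a\Phi(h)/q)$ has period $dq$ and is nonzero at $q$ points of each period. By \eqref{eq:typeI}, it follows that $\sum_{h\in I}F(h)=S|I|+O(qz^2x^{o(1)})$ for every interval $I$. The function $e(\beta\Phi(t))$ has total variation $O(Q)$ on $[-H,H]$, so partial summation gives
\[
\wh\nu(a/q+\beta)=S\int_{-H}^Hx^{k-1}e(\beta\Phi(t))\,dt+O(x^{k-1+o(1)}Q^2z^2).
\]
By \eqref{eq:Q}, the error is $O(N/Q)$. By \eqref{eq:derivative} and \eqref{eq:Q}, replacing $x^{k-1}$ by $\Phi'(t)$ in the integral costs $O(N/Q)$. The integral is therefore $\int_{-N}^Ne(\beta y)\,dy+O(N/Q)=\wh\chi(\beta)+O(N/Q)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pseudo}]
If $\|\alpha\|\le Q/N$, apply Lemma \ref{lem:major} with $q=1$. Otherwise $\wh\chi(\alpha)\ll N/Q$, while Lemmas \ref{lem:minor} and \ref{lem:major} give $\wh\nu(\alpha)\ll Nw^{-2/(2k+1)}$. Both bounds are $o(N)$.
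\end{proof}

\section{Restriction estimate}\label{sec:restriction}

Let $t=k(k+1)/2$. Vinogradov's mean value theorem (classical for $k=2$, and proved in \cite{wooley} for $k=3$ and in \cite{bdg} for $k\ge4$) gives, after a translation of the variable,
\begin{equation}\label{eq:vmvt}
\int_{\T^k}\Big|\sum_{|h|\le H}e(\alpha_1h+\dots+\alpha_kh^k)\Big|^{2t}\,d\alpha_1\cdots d\alpha_k\le H^{t+o(1)}.
\end{equation}
We first deduce a bound that loses a factor $x^{o(1)}$, following the idea of \cite{daemen}.

\begin{Lemma}\label{lem:moment}
We have $\int_\T|\wh f|^{2t}\le N^{2t-1}x^{o(1)}$.
\end{Lemma}

\begin{proof}
By orthogonality, the integral is at most $(x^{k-1}G)^{2t}$ times the number of integer tuples $(h_1,\dots,h_{2t})\in[-H,H]^{2t}$ with
\[
\sum_{j=1}^kc_jb^{k-j}m_j=0,\qquad\text{where}\quad m_j=\sum_{i=1}^t(h_i^j-h_{t+i}^j)\ll H^j.
\]
Let $j\ge2$. Once $m_k,\dots,m_{j+1}$ are chosen, reducing the equation modulo $b^{k-j+1}$ determines $m_j$ modulo $b$, because $(c_j,b)=1$. As $H^j\ge b$, this leaves $O(H^j/b)$ choices for $m_j$. The equation then determines $m_1$. So there are $O(H^{t-1}b^{1-k})=O(H^t/N)$ possible vectors $(m_j)$. By orthogonality and \eqref{eq:vmvt}, each arises from at most $H^{t+o(1)}$ tuples. The integral is thus at most $(x^{k-1}H)^{2t}x^{o(1)}/N$.
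\end{proof}

\subsection{Bourgain's strategy}

We remove the loss by a form of the large values argument of \cite[Section 4]{bourgain}. It is short here because the main term in Lemma \ref{lem:major} is a multiple of $\wh\chi$, whose square has an explicit Fourier series.

\begin{proof}[Proof of Lemma \ref{lem:restriction}]
By Lemma \ref{lem:pseudo}, $|\wh f|\le\wh\nu(0)\le4N$. For $0<\xi\le4$ put
\[
E=\{\alpha\in\T:|\wh f(\alpha)|>\xi N\},\qquad V=V(\xi)=N\meas(E).
\]
Since $\int_\T|\wh f|^u=uN^{u-1}\int_0^4\xi^{u-1}V(\xi)\,d\xi$ and $u>2t+6/7$, it suffices to prove that
\begin{equation}\label{eq:V}
V\ll\xi^{-2t-6/7}.
\end{equation}
Let $L$ be as in Lemma \ref{lem:minor}. Lemma \ref{lem:moment} gives $V\le\xi^{-2t}x^{o(1)}$, which implies \eqref{eq:V} if $\xi\le L^{-1/3}$. So assume that $\xi>L^{-1/3}$ and $V>0$.

Write $|\wh f|=\zeta\wh f$ on $E$, where $|\zeta|=1$. By $f\le\nu$ and the Cauchy--Schwarz inequality,
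\[
(\xi V)^2\le\Big|\sum_yf(y)\int_E\zeta(\alpha)e(y\alpha)\,d\alpha\Big|^2
\le\wh\nu(0)\int_E\int_E|\wh\nu(\alpha-\alpha')|\,d\alpha\,d\alpha'.
\]
Thus $|\wh\nu(\alpha-\alpha')/N|$ has average $\gg\xi^2$ over $E\times E$. By H\"older's inequality its $(k+1)$st power has average $\gg\xi^{2k+2}$. On the other hand, Lemmas \ref{lem:minor} and \ref{lem:major} show that for every $\beta\in\T$,
\begin{align*}
|\wh\nu(\beta)/N|^{k+1}
&\ll L^{-k-1}+\frac1{N^2}\sum_{q\le Q}q^{-1-1/(2k+1)}\sum_{a=1}^q\wh\chi(\beta-a/q)^2\\
&=L^{-k-1}+\frac1{N^2}\sum_{|y|\le2N}(\chi*\chi)(y)\,\Delta(y)\,e(y\beta),
\end{align*}
where $\Delta(y)=\sum_{q\le Q,\ q\mid y}q^{-1/(2k+1)}$; note that $\wh\chi$ is real. Take $\beta=\alpha-\alpha'$ and average over $E\times E$. Since $L^{-k-1}=o(\xi^{2k+2})$ and $\chi*\chi\ll N$, we obtain
\begin{equation}\label{eq:DeltaA}
\xi^{2k+2}\ll\frac1N\sum_{|y|\le2N}\Delta(y)A(y),\qquad\text{where}\quad A(y)=\Big|\frac1{\meas(E)}\int_Ee(y\alpha)\,d\alpha\Big|^2.
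\end{equation}
Here $0\le A\le1$, and $\sum_yA(y)=N/V$ by Parseval's identity.

Expand $\Delta^8$ and group the tuples $(q_1,\dots,q_8)$ by their least common multiple $\ell$. We have $\ell\le q_1\cdots q_8\le Q^8\le N$. With $d(\ell)$ the number of divisors of $\ell$, this gives
\[
\frac1N\sum_{|y|\le2N}\Delta(y)^8\ll\sum_{\ell\ge1}\frac{d(\ell)^8}{\ell^{1+1/(2k+1)}}\ll1.
\]
H\"older's inequality in \eqref{eq:DeltaA}, with $A^{8/7}\le A$, now yields $\xi^{2k+2}\ll V^{-7/8}$. Hence $V\ll\xi^{-16(k+1)/7}$. This proves \eqref{eq:V}, because
\[
2t+\frac67-\frac{16(k+1)}7=\frac{(k-2)(7k+5)}7\ge0.\qedhere
\]
\end{proof}

All three key lemmas are now proved, and with them Theorem \ref{main}.

\end{document}
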